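# Deconfinement in Three-Dimensional Kitaev Magnets via Random Reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the isotropic spin-1/2 Kitaev model on the three-dimensional (8,3)b lattice has a phase transition at positive temperature. The largest covariance between bounded functions of the Wilson loops in two distant slabs of a torus tends to zero at high temperature and to one at low temperature. The main step is a positive line tension for flux loops, uniform down to zero temperature. We obtain it from reflection positivity in infinite volume, by folding a flux configuration in a random sequence of mirrors. We also prove the transition, and identify the low-temperature flux sector, for the strongly anisotropic hyperhoneycomb model.

**Keywords.** Kitaev model, quantum spin liquid, flux phase, reflection positivity, deconfinement, Peierls argument

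**MSC 2020 Classifications.** Primary: 82B26. Secondary: 82B10, 82B20, 81T25, 60G50

## 1. Introduction

A basic question about a quantum spin liquid is whether it remains a distinct phase at positive temperature. Kitaev's model [13] is a natural place to ask. It can be defined on any trivalent graph with a proper three-colouring of the edges, and it reduces to free Majorana fermions in a static $\mathbb Z_2$ gauge field. In three dimensions [17, 20] the flux excitations are closed loops. One therefore expects a low-temperature phase with only short loops, separated from the paramagnet by a transition with no local order parameter. Nasu–Udagawa–Motome found this transition by Monte Carlo simulation on the hyperhoneycomb lattice [19], and Eschmann et al. found it on a whole family of lattices [7]. To our knowledge, it has not been proved for any of them.

The difficulty is that the Hamiltonian has no plaquette term. The entire cost of a flux loop is induced by the fermions, which are usually gapless at the isotropic point. The induced interaction is a many-body interaction with no definite sign, and its range diverges as the temperature goes to zero. In this paper we prove the transition on the (8,3)b lattice for all reflection-invariant couplings. This includes the isotropic point, where the fermions form a Weyl semimetal [20]. We also treat the hyperhoneycomb lattice when one coupling is large. That regime was previously studied through an effective Hamiltonian obtained by formal perturbation theory [18].

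We now describe the earlier work on which we build. The transition in pure $\mathbb Z_2$ gauge theory goes back to Wegner [23], and the three-dimensional toric code and its fermionic variant are analysed in [4, 24]. All of these have commuting interactions. Loop observables corrected by a decoder, which we use as order parameters, come from the theory of quantum memories [1, 6]; see [21, 22] for recent developments.

The optimal flux for half-filled fermions in mirror-symmetric geometries was found by Lieb [14]; see also Lieb–Loss [15] and Macris–Nachtergaele [16]. On the square lattice, Goller–Porta proved a positive cost per flux defect by chessboard estimates [12], and a determinant reflection at each imaginary frequency is used for a related purpose in [25]. Among the elementary three-dimensional lattices, (8,3)b is the one whose mirrors cut every plaquette, and Lieb's theorem is quoted for it in [7, 20].

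Those arguments do not give what we need. They use mirrors that cut a finite graph in two, whereas the three families of mirrors of (8,3)b do not separate a torus invariant under all of them. Moreover, no mirror is transverse to the threefold axis, so there is no chessboard estimate in that direction. We work in infinite volume instead. After a gauge transformation each mirror gives a reflection inequality, and we apply these inequalities in random order. The expected flux then evolves as a killed random walk on the reflection group, and recurrence shows that it disappears. Iterated reflections are classical [10], and random sequences of reflections are used for symmetrization in [3].

Section 2 contains the statements and Section 3 the proofs. A topological lemma is proved in the Appendix.

## 2. Results

### 2.1. General Results

A *Kitaev lattice* is a connected, bipartite, trivalent graph $G=(V,E)$ with a proper edge colouring $\nu:E\to\{1,2,3\}$ and a free action of $\mathbb Z^3$. We require that the action has finitely many orbits and preserves the colours and both sublattices. The couplings $J_e>0$ are periodic, and we choose the unit of energy so that

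$$\sum_{e\ni x}J_e\le 1\quad\text{for all }x\in V. \tag{2.1}$$

For large $L$ let $G_L=G/L\mathbb Z^3$. With Pauli matrices $\tau^1_x,\tau^2_x,\tau^3_x$ at each vertex of $G_L$, set

$$H_L=-\sum_e J_eK_e,\qquad K_e=\tau_x^{\nu(e)}\tau_y^{\nu(e)}\quad\text{for }e=\{x,y\}.$$

We write $\langle\cdot\rangle$ for the Gibbs state of $H_L$ at inverse temperature $\beta$. A closed walk $Y$ with consecutive edges $e_1,\dots,e_n$ defines the *Wilson loop* $W_Y=K_{e_1}\cdots K_{e_n}$. The Wilson loops are self-adjoint involutions that commute with each other and with $H_L$.

Fix an equivariant map $z:V\to\mathbb Z^3$ and consider the slabs

$$S_1=\{0\le z_1\le L/4\},\qquad S_2=\{L/2\le z_1\le 3L/4\}$$

in $G_L$. Let $\mathfrak A_j$ be the real algebra generated by the Wilson loops in $S_j$. Our order parameter is

$$q_L(\beta)=\max\big\{\langle AB\rangle-\langle A\rangle\langle B\rangle:\ A\in\mathfrak A_1,\ B\in\mathfrak A_2,\ \|A\|,\|B\|\le1\big\}\in[0,1].$$

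We call the model *disordered* at $\beta$ if $q_L(\beta)\le Ce^{-cL}$ for some $C,c>0$ and all large $L$. We call it *deconfined* at $\beta$ if $q_L(\beta)\ge 1-Ce^{-cL}$.

Next we introduce the gauge field. A *cycle* is a finite set of edges with even degree at every vertex, and cycles are added modulo 2. Fix a periodic family $\mathcal P$ of simple closed paths, the *plaquettes*, which has finitely many orbits and spans all cycles. Fix also a periodic reference field $\sigma^*\in\{\pm1\}^E$. For $\eta\in\mathbb F_2^E$ put $\sigma=\sigma^*(-1)^\eta$, and define a symmetric hopping operator on $\ell^2(V)$ by

$$h_\eta(x,y)=J_e\sigma_e\quad\text{for }e=\{x,y\}.$$

By (2.1), $\|h_\eta\|\le1$. For a walk $Y$ we write $\sigma(Y)$ and $J(Y)$ for the products along $Y$, and $\eta(Y)$ for the sum. The *flux* of $\eta$ is the set

$$d\eta=\{p\in\mathcal P:\eta(p)=1\}.$$

The same notation is used on $G_L$. For finitely supported $\eta$ on $G$ and $t>0$, define

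$$\mathcal F_\beta(\eta)=\frac1{2\beta}\operatorname{Tr}\big[\log\cosh\beta h_0-\log\cosh\beta h_\eta\big],\qquad \Delta_t(\eta)=\frac12\operatorname{Tr}\big[\log(t^2+h_0^2)-\log(t^2+h_\eta^2)\big].$$

These traces exist because $h_\eta-h_0$ has finite rank and the functions are analytic near $[-1,1]$. The first is the free energy cost of $\eta$.

**Definition 2.1.** The field $\sigma^*$ has *line tension* $\kappa>0$ at $\beta$ if $\mathcal F_\beta(\eta)\ge\kappa|d\eta|$ for every finitely supported $\eta$.

**Theorem 2.2.** *Let $G$ be a Kitaev lattice with couplings satisfying (2.1).*

*(a) The model is disordered for $0<\beta\le1/6$.*

*(b) For every $\kappa>0$ there is $\beta_1$, depending only on $\kappa$, $G$ and $\mathcal P$, with the following property. If $\beta\ge\beta_1$ and $\sigma^*$ has line tension $\kappa$ at $\beta$, then the model is deconfined at $\beta$, and*

$$\limsup_{L\to\infty}\big|\langle W_p\rangle-\sigma^*(p)\big|\le e^{-\kappa\beta/2}\quad\text{for every }p\in\mathcal P. \tag{2.2}$$

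**Remark 2.3.**

(a) No spectral gap is assumed for the fermions.

(b) The observables that exhibit deconfinement are two parallel noncontractible Wilson loops, each corrected for the flux near it. The correction matters. With dynamical matter, uncorrected loops are expected to obey a perimeter law in both phases [9].

(c) By a phase transition we mean the change of $\lim_Lq_L(\beta)$ from 0 to 1. We do not prove that it occurs at a single temperature, or that the free energy is singular there.

Our tool for establishing line tension is reflection symmetry. It only has to hold after a change of gauge, which may depend on the mirror.

**Definition 2.4.** A *mirror* is an involutive automorphism $s$ of $G$ that preserves $J$ and $\mathcal P$, together with a partition $V=V_+\sqcup V_-$ with $sV_+=V_-$, such that the following hold.

1. Every edge that *crosses* the mirror, meaning that it meets both halves, has the form $\{x,sx\}$. Every plaquette that crosses the mirror is $s$-invariant.
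2. For some $g:V\to\{\pm1\}$, the field $\tilde\sigma_{\{x,y\}}=g(x)\sigma^*_{\{x,y\}}g(y)$ equals $1$ on crossing edges and satisfies $\tilde\sigma_{se}=-\tilde\sigma_e$ on all other edges.

**Theorem 2.5.** *Let $s_1,\dots,s_r$ be mirrors generating a group $\mathcal W$ whose Cayley graph is recurrent. Suppose that every plaquette is mapped by some element of $\mathcal W$ to a plaquette crossing one of the $s_i$. Then $\Delta_t(\eta)\ge0$ for all $t>0$ and all finitely supported $\eta$.*

### 2.2. Examples and Applications

Let $\mathcal W$ be the group generated by the reflections $s_0,s_1,s_2$ in the sides of an equilateral triangle $\mathsf T$, with indices read modulo 3. The *(8,3)b lattice* has vertex set $\mathcal W\times\mathbb Z$. Its edges are

$$\text{chain edges }\{(w,n),(w,n+1)\}\qquad\text{and}\qquad\text{rungs }\{(w,n),(ws_n,n)\}.$$

Thus there is a helix over each triangle $w\mathsf T$ of the tiling, and neighbouring helices are mirror images. The sign $(-1)^n\det w$ gives the bipartition.

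The group $\mathcal W$ acts by left multiplication. We call the couplings *symmetric* if they are $\mathcal W$-invariant and periodic in $n$. The isotropic couplings $J_e\equiv1/3$ are symmetric. Any periodic proper colouring is allowed, and for $\mathbb Z^3$ we take a lattice of translations preserving all the data.

There are two kinds of plaquette.

- An *octagon* runs from $(w,n)$ up to $(w,n+3)$, across a rung, down to $(ws_n,n)$, and back across a rung.
- A *dodecagon* consists of the twelve vertices at levels $n$ and $n+1$ over a coset $w\langle s_n,s_{n+1}\rangle$.

Let $\sigma^*=1$ on rungs, and $\sigma^*=\det w$ on the chain edges over $w$. Then $\sigma^*(p)=-1$ for every plaquette.

**Theorem 2.6.** *On the (8,3)b lattice with symmetric couplings, there is $\kappa>0$ such that $\sigma^*$ has line tension $\kappa$ at every $\beta\ge1$. Consequently the model is disordered at high temperature and deconfined at all sufficiently low positive temperatures. In particular, this holds at the isotropic point.*

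To define the *hyperhoneycomb lattice*, start from the diamond lattice. It has vertices $a_n,b_n$ with $n\in\mathbb Z^3$, and four classes of edges $\{a_n,b_{n+v_i}\}$, where $v_0=0$ and $v_1,v_2,v_3$ is the standard basis. Split every vertex into two, joined by a new edge with coupling $J_z$. One of the two keeps the edges of classes 0 and 1, and the other keeps those of classes 2 and 3. Classes 0 and 2 have coupling $J_x$, and classes 1 and 3 have coupling $J_y$. The colours are $x,y,z$ accordingly.

The plaquettes are the decagons that come from the hexagons of the diamond lattice, and we take $\sigma^*\equiv1$.

**Theorem 2.7.** *Fix the ratio $J_x/J_y\in(0,\infty)$. If $(J_x+J_y)/J_z$ is sufficiently small, then $\sigma^*\equiv1$ has a line tension $\kappa>0$ on the hyperhoneycomb lattice, uniformly for large $\beta$. Consequently the model is disordered at high temperature and deconfined at all sufficiently low positive temperatures.*

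By (2.2), the low-temperature state in Theorem 2.7 concentrates on the zero-flux sector. This sector had been identified numerically, since Lieb's theorem does not apply to the hyperhoneycomb lattice [7, 20]. The isotropic hyperhoneycomb model remains open.

Exact symmetry is not needed for the existence of two phases.

**Corollary 2.8.** *Let $J$ be as in Theorem 2.6 or 2.7, and fix a sufficiently large $\beta$. Then the model is deconfined at $\beta$ for all periodic couplings $J'$ that satisfy (2.1) and are sufficiently close to $J$.*

## 3. Proofs of Results

Distances are graph distances, and $B(x,r)$ is the ball of radius $r$ about $x$. It has at most $Cr^3$ vertices for $r\ge1$. Constants $C,c>0$ may change from line to line. They never depend on $\eta$ or $L$.

A *relation* is a finite set of plaquettes whose sum is zero. The following lemma is proved in the Appendix.

**Lemma 3.1.** *There is $K\ge1$ such that the following hold on $G$ for all $x$ and all $r\ge1$.*

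*(a) Plaquettes have diameter at most $K$, and every relation is a sum of relations of diameter at most $K$.*

*(b) Every cycle in $B(x,r)$ is a sum of plaquettes in $B(x,Kr)$.*

*(c) If a set $\gamma$ of plaquettes in $B(x,r)$ meets every relation in an even number of elements, then $\gamma=d\eta$ for some $\eta$ supported in $B(x,Kr)$.*

Fix $\varepsilon>0$ so small that, for large $L$, every ball of radius $10K\varepsilon L$ in $G_L$ lifts isomorphically to $G$, and $z_1$ varies by less than $L/10$ on it. Put $m=\lfloor\varepsilon L\rfloor$.

We first show that the fermion free energy is a quasi-local function of the flux. Let $Q_\eta=1-h_\eta^2$, so that $0\le Q_\eta\le1$, and put

$$T_n(\eta)=\sum_x\big[Q_\eta^n(x,x)-Q_0^n(x,x)\big].$$

**Lemma 3.2.** *Consider either finitely supported fields on $G$ and any $n\ge 1$, or fields on $G_L$ and $n\le m$. Then $T_n(\eta)$ depends only on $d\eta$. For any two fluxes $\phi,\psi$,*

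$$|T_n(\phi)-T_n(\psi)|\le Cn^3|\phi\triangle\psi|, \tag{3.1}$$

*where $C$ depends only on $G$ and $\mathcal P$. Moreover, $T_n(\phi\cup\psi)=T_n(\phi)+T_n(\psi)$ if $\operatorname{dist}(\phi,\psi)>2Kn$.*

*Proof.* The entry $Q_\eta^n(x,x)$ lies in $[0,1]$. It is a linear combination of the signs $\sigma(Y)$ of closed walks $Y$ in $B(x,n)$. By Lemma 3.1(b), it depends only on the part of $d\eta$ in $B(x,Kn)$. A given plaquette lies in at most $Cn^3$ such balls, which gives (3.1). Under the distance assumption no such ball contains plaquettes of both $\phi$ and $\psi$, which gives additivity. ∎

Let $\mathcal M_\beta=\{(2j-1)\pi/(2\beta):j\ge1\}$. For $|x|\le 1$ we have

$$\cosh\beta x=\prod_{t\in\mathcal M_\beta}\Big(1+\frac{x^2}{t^2}\Big),\qquad \log(t^2+x^2)=\log(1+t^2)-\sum_{n\ge1}\frac{(1-x^2)^n}{n(1+t^2)^n}.$$

Since $\|Q_\eta^n-Q_0^n\|_1\le n\|Q_\eta-Q_0\|_1$, we may take traces term by term. This gives

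$$\Delta_t(\eta)=\sum_{n\ge1}\frac{T_n(\eta)}{2n(1+t^2)^n},\qquad \beta\mathcal F_\beta(\eta)=\sum_{t\in\mathcal M_\beta}\Delta_t(\eta)=\sum_{n\ge1}a_nT_n(\eta), \tag{3.2}$$

where $a_n=\frac1{2n}\sum_{t\in\mathcal M_\beta}(1+t^2)^{-n}$. Because $\sum_{t\in\mathcal M_\beta}(1+t^2)^{-1}=\frac\beta2\tanh\beta$, we have

$$0<a_n\le\beta e^{-(n-1)/\beta^2}\quad\text{for }\beta\ge1. \tag{3.3}$$

We record two consequences. First, by (3.1) and (3.2),

$$|\Delta_t(\eta)|\le C_t|d\eta|. \tag{3.4}$$

Second, let $h^\Lambda_\eta$ be the restriction of $h_\eta$ to a finite set $\Lambda$. Along any exhaustion of $V$,

$$\Delta_t(\eta)=\lim_{\Lambda\nearrow V}\Big[\log|\det(t+ih_0^\Lambda)|-\log|\det(t+ih_\eta^\Lambda)|\Big]. \tag{3.5}$$

Indeed, the finite-volume version of $T_n(\eta)$ eventually equals $T_n(\eta)$, and it is bounded by $Cn|\operatorname{supp}\eta|$.

The next lemma is Kitaev's solution [13], with the parity constraint kept explicit. Let $\mu_L$ be the probability measure on fields on $G_L$ with weights proportional to $\det(\cosh\beta h_\eta)^{1/2}$.

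**Lemma 3.3.** *The assignment $W_Y\mapsto\sigma(Y)$ identifies the algebra generated by the Wilson loops isometrically with an algebra of functions of $\sigma$. If $A$ corresponds to $F$ and $\|A\|\le1$, then*

$$\Big|\langle A\rangle-\int F\,d\mu_L\Big|\le Ce^{-cL^3},$$

*where $C,c$ depend on $\beta$ but not on $A$.*

*Proof.* Let $N$ be the number of vertices. Introduce Majorana operators $b_x^1,b_x^2,b_x^3,c_x$. The spin space is the range of $\prod_x\frac12(1+D_x)$, where $D_x=b_x^1b_x^2b_x^3c_x$, and on it $\tau_x^\alpha=ib_x^\alpha c_x$. Then

$$K_e=-iu_{xy}c_xc_y,\qquad u_{xy}=ib_x^{\nu(e)}b_y^{\nu(e)}=-u_{yx}.$$

The $u_{xy}$ are commuting involutions, and they commute with the $c_x$. Let $\sigma_e$ be the eigenvalue of $u_{xy}$ when $x$ is in the even sublattice. Along a closed walk of length $n$ the $c_x$ cancel, and half of the edges are traversed from odd to even. Hence $W_Y=(-i)^n(-1)^{n/2}\sigma(Y)=\sigma(Y)$.

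For fixed $\sigma$, a singular value decomposition turns the Hamiltonian into $\sum_{k=1}^{N/2}\epsilon_k\,ic_k'c_k''$, where $\pm\epsilon_k$ are the eigenvalues of $h_\eta$. Now expand the projection. The product $\prod_{x\in S}D_x$ reverses $\sigma$ on the edge boundary of $S$. Since $G_L$ is connected, only the empty set and the full vertex set contribute to the trace. The full product is $\pm\prod_kic_k'c_k''$. Therefore

$$\operatorname{Tr}(Ae^{-\beta H_L})=2^{-N}\sum_\sigma F(\sigma)\Big[\prod_k2\cosh\beta\epsilon_k\pm\prod_k2\sinh\beta\epsilon_k\Big],$$

with a sign that depends on $\sigma$. At $\beta=0$ every $\sigma$ has positive weight, which proves the isometry. The first product equals $2^{N/2}\det(\cosh\beta h_\eta)^{1/2}$. The ratio of the second product to the first is at most $(\tanh\beta)^{N/2}$. ∎

*Proof of Theorem 2.2(a).* The Taylor coefficients of $\log\cosh$ have modulus at most 1. Hence

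$$\tfrac12\operatorname{Tr}\log\cosh\beta h_\eta=\sum_Yw_Y\,\sigma(Y),\qquad |w_Y|\le\tfrac12\beta^{|Y|}J(Y),$$

where $Y$ runs over rooted closed walks. The Dobrushin interdependence matrix of $\mu_L$ therefore satisfies $c_{ef}\le\sum_{Y\ni e,f}|w_Y|$.

By (2.1), the sum of $J(Y)$ over rooted closed walks of length $2k$ that use a given edge is at most $4k$. Such a walk has at most $2k$ edges and diameter at most $k$. For $\beta\le1/6$ we obtain

$$\sum_fc_{ef}\exp(\operatorname{dist}(e,f))\le4\sum_{k\ge1}k^2\beta^{2k}\exp(k)\le\tfrac12.$$

It follows that $D=\sum_{n\ge0}c^n$ satisfies $\sum_fD_{ef}\exp(\operatorname{dist}(e,f))\le2$.

Föllmer's covariance estimate [8], [11, Proposition 8.34] states that, under Dobrushin's condition,

$$|\operatorname{Cov}(F,F')|\le\tfrac14\sum_{e,f}\delta_e(F)\,D_{ef}\,\delta_f(F'),$$

where $\delta_e$ is the oscillation in the variable $\sigma_e$. The slabs $S_1$ and $S_2$ are at distance at least $cL$. So for functions bounded by 1 and supported in the two slabs, the right side is at most $CL^3e^{-cL}$. Lemma 3.3 completes the proof. ∎

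*Proof of Theorem 2.2(b).* Throughout, $\beta$ is large and fixed, and $L$ is large in terms of $\beta$.

**Step 1: Truncation.** On $G_L$ put $U=\sum_{n\le m}a_nT_n$, and let $\mathbb P$ be the probability measure with weights proportional to $e^{-U(\eta)}$. The weights of $\mu_L$ are proportional to $\exp(-\sum_{n\ge1}a_nT_n)$, and $|T_n|\le CL^3$. By (3.3), the two measures differ by at most $Ce^{-cL}$ in total variation. By Lemma 3.3 it suffices to work with $\mathbb P$. Note that $U$ depends only on the flux $\phi=d\eta$.

Let $R=\lceil\beta^3\rceil$ and $U_R=\sum_{n\le R}a_nT_n$. By (3.3), with $C$ as in (3.1), we have for large $\beta$

$$C\sum_{n>R}n^3a_n\le1. \tag{3.6}$$

The line tension and (3.2) then give

$$U_R(\eta)\ge(\kappa\beta-1)|d\eta| \tag{3.7}$$

for finitely supported $\eta$ on $G$.

The same inequality holds on $G_L$. To see this, lift $\eta$ periodically to $G$ and set it to zero outside a box of $M^3$ periods. The resulting field $\eta_M$ satisfies $U_R(\eta_M)=M^3U_R(\eta)+O(M^2)$ and $|d\eta_M|=M^3|d\eta|+O(M^2)$. Apply (3.7) to $\eta_M$ and let $M\to\infty$.

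**Step 2: Flux clusters are small.** Put $\rho=2KR$, and link two plaquettes if their distance is at most $\rho$. The connected components of $\phi$ are its *clusters*.

Suppose that $\psi$ is a union of clusters of $\phi$ and is itself the flux of a field on $G_L$. Then $\phi\setminus\psi$ is also a flux. Lemma 3.2, (3.6) and (3.7) give

$$U(\phi)-U(\phi\setminus\psi)\ge U_R(\psi)-|\psi|\ge\lambda|\psi|,\qquad\lambda:=\kappa\beta-2.$$

The map $\phi\mapsto\phi\setminus\psi$ is injective, and all fluxes come from the same number of fields. Thus, for every flux $\psi$,

$$\mathbb P(\psi\text{ is a union of clusters of }\phi)\le e^{-\lambda|\psi|}. \tag{3.8}$$

Call a cluster *small* if it has at most $\ell=\lfloor\varepsilon L/(2\rho)\rfloor$ plaquettes, and *large* otherwise. A small cluster $\gamma$ has diameter at most $\varepsilon L$, so it lifts to $G$. A relation of diameter at most $K$ meets $\phi$ in an even number of plaquettes, all of which lie in one cluster. By Lemma 3.1(a) and (c), we have $\gamma=d\eta_\gamma$ for a field $\eta_\gamma$ supported within distance $K\varepsilon L$ of $\gamma$. Fix one such $\eta_\gamma$ for each set $\gamma$ that can occur.

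So small clusters are fluxes, and hence the union of all large clusters is a flux too. At most $(C\rho^3)^k$ connected sets of $k$ plaquettes contain a given plaquette. We choose $\beta_1$ so that for $\beta\ge\beta_1$, in addition to (3.6),

$$\theta:=C\rho^3e^{-\lambda}\le\tfrac14e^{-\kappa\beta/2}.$$

This is possible because $\rho$ grows only polynomially in $\beta$. Summing (3.8) over all nonempty unions of large connected sets gives

$$\mathbb P(\text{there is a large cluster})\le\exp\Big(CL^3\sum_{k>\ell}\theta^k\Big)-1\le Ce^{-cL}. \tag{3.9}$$

Summing (3.8) over the small clusters that contain a plaquette $p$ gives

$$\mathbb P(p\in\phi)\le2\theta+Ce^{-cL}.$$

Since $\sigma(p)=\sigma^*(p)$ unless $p\in\phi$, this proves (2.2).

**Step 3: Corrected Wilson loops.** Let $v_1,v_2,v_3$ be the standard basis of $\mathbb Z^3$. Choose a path in $G$ from a vertex $x_0$ to $x_0+v_2$. Concatenating $L$ translates of it gives a closed walk that winds once around $G_L$. Let $Y_1$ be a translate of this walk within bounded distance of the plane $z_1=L/8$, and let $Y_2=Y_1+\lfloor L/2\rfloor v_1$. Define

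$$\widetilde W_j=\sigma(Y_j)\prod_{\gamma}(-1)^{\eta_\gamma(Y_j)},$$

where the product is over the small clusters of $\phi$.

Only sets $\gamma$ within distance $K\varepsilon L$ of $Y_j$ contribute. Whether such a set is a cluster is determined by the flux within distance $\rho$ of it. By the choice of $\varepsilon$, all these plaquettes lie in $S_j$. Hence $\widetilde W_j\in\mathfrak A_j$, and $\|\widetilde W_j\|=1$.

Suppose there is no large cluster. Then $\eta'=\eta+\sum_\gamma\eta_\gamma$ has no flux, so its lift to $G$ has the form $\eta'_{\{x,y\}}=f(x)+f(y)$. The lift is periodic and $G$ is connected, so $f(x+Lv_2)+f(x)$ does not depend on $x$. This constant equals both $\eta'(Y_1)$ and $\eta'(Y_2)$. Also $\sigma^*(Y_1)=\sigma^*(Y_2)$ by periodicity. Therefore $\widetilde W_1=\widetilde W_2$, and (3.9) gives

$$\mathbb E\,\widetilde W_1\widetilde W_2\ge1-Ce^{-cL}.$$

Finally, take $f=\lfloor z_2/L\rfloor \bmod 2$. Then $\zeta_{\{x,y\}}=f(x)+f(y)$ defines a field on $G_L$ with $d\zeta=\emptyset$ and $\zeta(Y_j)=1$. The map $\eta\mapsto\eta+\zeta$ preserves $\mathbb P$ and reverses the sign of $\widetilde W_j$. So $\mathbb E\,\widetilde W_j=0$, and $q_L(\beta)\ge1-Ce^{-cL}$. ∎

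We turn to reflections. Given a mirror $s$ and a field $\eta$, define the *folded* fields $\eta^\pm$ as follows. They equal $\eta$ on edges inside $V_\pm$, they equal $\eta\circ s$ on edges inside $V_\mp$, and they vanish on crossing edges. The next lemma is a determinant form of Lieb's inequality [14, 16].

**Lemma 3.4.** *For every mirror, every $t>0$ and every finitely supported $\eta$,*

$$\Delta_t(\eta)\ge\tfrac12\big[\Delta_t(\eta^+)+\Delta_t(\eta^-)\big].$$

*Proof.* Let $\Lambda$ be finite and $s$-invariant. Conjugate by the gauge transformation $g$ of Definition 2.4, and identify $\Lambda\cap V_-$ with $\Lambda\cap V_+$ through $s$. Then $h_\eta^\Lambda$ becomes

$$\begin{pmatrix}X&\epsilon D\\ \epsilon D&-X'\end{pmatrix}.$$

Here $X$ and $X'$ are real symmetric, $D\ge0$ is diagonal, and $\epsilon$ is a diagonal matrix of signs. For $\eta^+$ the triple $(X,X',\epsilon)$ is replaced by $(X,X,1)$, and for $\eta^-$ by $(X',X',1)$.

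Put

$$A=D^{1/2}(t+iX)^{-1}D^{1/2},\qquad B=\epsilon D^{1/2}(t+iX')^{-1}D^{1/2}\epsilon.$$

The Schur complement formula gives

$$\det(t+ih^\Lambda_\eta)=\det(t+iX)\det(t-iX')\det(1+AB^*).$$

The Cauchy–Binet formula for the rectangular matrices $(1\ \ A)$ and $(1\ \ B)$, together with the Cauchy–Schwarz inequality, gives

$$|\det(1+AB^*)|^2\le\det(1+AA^*)\det(1+BB^*).$$

The last factor does not depend on $\epsilon$. Hence

$$|\det(t+ih^\Lambda_\eta)|^2\le|\det(t+ih^\Lambda_{\eta^+})|\,|\det(t+ih^\Lambda_{\eta^-})|.$$

Take logarithms and use (3.5). ∎

*Proof of Theorem 2.5.* Put $\eta_0=\eta$. To obtain $\eta_{k+1}$, fold $\eta_k$ in the mirror $s_i$ from the side $\pm$, where the pair $(i,\pm)$ is chosen uniformly and independently at each step. All these fields are finitely supported. By Lemma 3.4 and (3.4),

$$\Delta_t(\eta)\ge\mathbb E\,\Delta_t(\eta_k)\ge-C_t\,\mathbb E|d\eta_k|. \tag{3.10}$$

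It remains to show that $\mathbb E|d\eta_k|\to0$.

Consider one fold in a mirror $s$. If $p$ crosses $s$, then $s$ pairs its non-crossing edges, so $\eta^\pm(p)=0$. If $p$ does not cross $s$, then the two values $\eta^+(p)$ and $\eta^-(p)$ are $\eta(p)$ and $\eta(sp)$, in some order. Therefore $u_k(p)=\mathbb P(p\in d\eta_k)$ satisfies $u_{k+1}=Pu_k$, where

$$(Pu)(p)=\frac1r\sum_{i=1}^r\mathbf 1\{p\text{ does not cross }s_i\}\,\frac{u(p)+u(s_ip)}2.$$

The operator $P$ is symmetric, and it is the transition operator of the following killed walk on plaquettes. At each step choose $i$ uniformly. If the current plaquette crosses $s_i$, the walk dies. Otherwise it applies $s_i$ with probability $1/2$. By symmetry of $P$,

$$\mathbb E|d\eta_k|=\sum_{p\in d\eta}\mathbb P(\text{the walk from }p\text{ survives }k\text{ steps}).$$

Until it dies, the walk from $p$ is at $w_kp$, where $w_k$ is the lazy simple random walk on $\mathcal W$. By hypothesis there is $w\in\mathcal W$ such that $wp$ crosses some $s_i$. By recurrence, $w_k=w$ infinitely often almost surely. At each such visit the walk dies with conditional probability at least $1/r$. So it dies almost surely. Since $d\eta$ is finite, the right side of (3.10) tends to zero. ∎

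*Proof of Theorem 2.6.* Forgetting the level $n$ projects $G$ onto the Cayley graph of $\mathcal W$, which is the honeycomb lattice. Rungs map to edges and chain edges collapse. Projections of cycles are taken modulo 2.

**Step 1: The plaquettes span.** The projection of a cycle is a sum of hexagons, and each hexagon is the projection of a dodecagon. So after adding dodecagons we may assume that the projection is zero.

The cycle then has an even number of rungs over each honeycomb edge, and their levels are congruent modulo 3. Adding octagons removes these rungs. What remains is a cycle in a disjoint union of lines, so it is zero. The same argument shows that a cycle with zero projection is a sum of octagons that lie between its lowest and highest levels, over honeycomb edges carrying its rungs.

**Step 2: The mirrors.** Let $s$ be one of $s_0,s_1,s_2$. Split $V$ according to the side of the reflecting line on which $w\mathsf T$ lies. The crossing edges are rungs $\{x,sx\}$. A crossing octagon lies over two triangles with a common side on the line. A crossing dodecagon lies over the six triangles around a point of the line. Both are $s$-invariant.

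The triangles on the negative side that have a side on the line are translates of one another. So $\det w$ has a common value $\delta_0$ on them. Set $g=1$ on $V_+$ and $g(w,n)=\delta_0\det w$ on $V_-$. This gauge transformation reverses the sign of the rungs inside $V_-$ and leaves all other edges unchanged. Since also $\det(sw)=-\det w$, condition 2 of Definition 2.4 holds.

The honeycomb lattice is recurrent. The element $w^{-1}$ maps the octagon or dodecagon based at $(w,n)$ to one that crosses $s_n$. Theorem 2.5 therefore gives

$$\Delta_t(\eta)\ge0\quad\text{for all }t>0. \tag{3.11}$$

**Step 3: Short closed walks.** Suppose that a closed walk has nonzero projection. After cancelling backtracks, its image in the honeycomb lattice has length at least 6. So the walk uses at least six rungs, and the type $n\bmod3$ of successive rungs changes at least six times around it. Each change needs a chain step, so the length is at least 12. In the case of equality the image is a hexagon and rungs alternate with single chain steps. The walk is then a traversal of a dodecagon.

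A simple closed path of length at most 8 therefore has zero projection. It contains two rungs over the same honeycomb edge, whose levels differ by at least 3. This forces at least six chain steps, so the path is an octagon. Hence a closed walk of length at most 8 either traverses an octagon or uses every edge an even number of times.

**Step 4: Large frequencies.** For $t>1$, expanding the logarithm in powers of $t^{-2}$ gives

$$\Delta_t(\eta)=\sum_{k\ge1}\frac{(-1)^{k+1}}{2k\,t^{2k}}\operatorname{Tr}(h_0^{2k}-h_\eta^{2k})=\sum_{k\ge1}\frac{(-1)^{k+1}}{k\,t^{2k}}\sum_{|Y|=2k,\ \eta(Y)=1}J(Y)\sigma^*(Y),$$

where $Y$ runs over rooted closed walks. Let $n_8$ and $n_{12}$ be the numbers of octagons and dodecagons in $d\eta$. We estimate the terms using Step 3.

- The terms with $k\le3$ vanish.
- For $k=4$, each octagon $p\in d\eta$ has 16 rooted traversals and $\sigma^*(p)=-1$. It contributes $4J(p)t^{-8}$.
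- For $k=6$, each dodecagon $p\in d\eta$ contributes $4J(p)t^{-12}$ in the same way.
- Every other walk with $k=5$ or $6$ has zero projection. If $\eta(Y)=1$, then by Step 1 it lies within bounded distance of an octagon in $d\eta$. These walks contribute at most $Ct^{-10}n_8$ in modulus.
- For $k\ge7$, the proof of Lemma 3.2 gives $|\operatorname{Tr}(h_0^{2k}-h_\eta^{2k})|\le Ck^3|d\eta|$.

Consequently there is $t_0\ge2$, independent of $\eta$, such that for $t\ge t_0$

$$\Delta_t(\eta)\ge(ct^{-8}-Ct^{-10})n_8+ct^{-12}n_{12}-Ct^{-14}(n_8+n_{12})\ge c't^{-12}|d\eta|.$$

We use this in (3.2) for $t\ge t_0$, and (3.11) for the smaller frequencies. The points of $\mathcal M_\beta$ have spacing $\pi/\beta\le\pi$ when $\beta\ge1$. Hence

$$\mathcal F_\beta(\eta)\ge\frac{c'}{\beta}\sum_{t\in\mathcal M_\beta,\ t\ge t_0}t^{-12}\,|d\eta|\ge\Big(\frac{c'}\pi\int_{t_0+\pi}^\infty t^{-12}\,dt\Big)|d\eta|.$$

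This is the required line tension, and Theorem 2.2 gives the remaining assertions. ∎

*Proof of Theorem 2.7.* Contracting the $z$-edges gives the diamond lattice and identifies the two cycle spaces. Contracting the edges of class 0 as well gives the cubic lattice, whose squares come from hexagons. So the decagons span.

The diamond lattice has girth 6. Its closed paths of length 6 have class sequences $ijkijk$ with $i,j,k$ distinct. The corresponding decagon uses the $z$-edge at four of the six vertices of the hexagon.

The identities (3.5) and $\beta\mathcal F_\beta=\sum_t\Delta_t$ are covariant under a change of the energy unit. So is the existence of a uniform line tension for large $\beta$. We may therefore set (2.1) aside in this proof and take $J_z=1$ and $J_x+J_y=\delta\le1/2$.

Write $h_\eta=h^z_\eta+h'_\eta$, where $h^z_\eta$ contains the $z$-edges. Then $(h_\eta^z)^2=1$ and $\|h'_\eta\|\le\delta$. Put

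$$M_\eta=i(t+ih^z_\eta)^{-1}h_\eta'=\frac{i\,(t-ih_\eta^z)\,h'_\eta}{1+t^2},\qquad \|M_\eta\|\le\frac{\delta}{\sqrt{1+t^2}}.$$

Apply (3.5) with sets $\Lambda$ that are unions of $z$-edges. The factor $\det(t+ih^z_\eta)$ does not depend on $\eta$, so

$$\Delta_t(\eta)=\operatorname{Re}\sum_{k\ge1}\frac{(-1)^{k+1}}k\operatorname{Tr}(M_0^k-M_\eta^k).$$

The diagonal entries of $M_\eta^k$ are sums over closed walks of length $k$ in the diamond lattice. The terms with $k<6$ vanish, and for $k=6$ only traversals of hexagons contribute.

Let $J'(p)\ge c\delta^6$ be the product of the six weak couplings on a decagon $p$. Here $c$ depends only on $J_x/J_y$. Each of the 12 rooted traversals of the corresponding hexagon has weight

$$\frac{i^6\,(-i)^4\,t^2J'(p)\,\sigma(p)}{(1+t^2)^6}=-\frac{t^2J'(p)\,\sigma(p)}{(1+t^2)^6}.$$

So the term $k=6$ equals $4t^2(1+t^2)^{-6}\sum_{p\in d\eta}J'(p)$. As in Lemma 3.2,

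$$|\operatorname{Tr}(M_0^k-M_\eta^k)|\le Ck^3\delta^k(1+t^2)^{-k/2}|d\eta|.$$

Therefore

$$\Delta_t(\eta)\ge\Big[\frac{c\,\delta^6t^2}{(1+t^2)^6}-\frac{C\delta^7}{1+t^2}\Big]|d\eta|.$$

We have $\beta^{-1}\sum_{t\in\mathcal M_\beta}(1+t^2)^{-1}\le1/2$. The function $\beta^{-1}\sum_{t\in\mathcal M_\beta}t^2(1+t^2)^{-6}$ is continuous and positive on $[1,\infty)$ and has a positive limit at infinity, so it is bounded below there. Thus

$$\mathcal F_\beta(\eta)\ge(c\delta^6-C\delta^7)|d\eta|\quad\text{for all }\beta\ge1.$$

For small $\delta$ this is a positive line tension. Restore the normalization (2.1) and apply Theorem 2.2. ∎

As a check, the term $k=6$ at $\beta=\infty$ and $J_x=J_y=J$ gives a cost $7J^6/(128J_z^5)$ for each reversed plaquette. This agrees with the effective coupling $7J^6/(256J_z^5)$ of [18, 19].

*Proof of Corollary 2.8.* Replacing $J$ by $J'$ changes each entry $Q_\eta^n(x,x)$ by at most $Cn\|J-J'\|_\infty$. For either set of couplings, only the vertices within distance $Kn$ of $d\eta$ contribute to $T_n(\eta)$. By (3.2) and (3.3), $\mathcal F_\beta(\eta)$ therefore changes by at most $C_\beta\|J-J'\|_\infty|d\eta|$.

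Choose $\beta$ so large that $J$ has line tension $\kappa$ at $\beta$ and that $\beta$ exceeds the threshold of Theorem 2.2(b) for $\kappa/2$. That threshold does not depend on the couplings. All $J'$ close enough to $J$ have line tension $\kappa/2$ at $\beta$, so they are deconfined there. ∎

## Appendix A. Proof of Lemma 3.1

Let $\mathcal R=\mathbb F_2[\mathbb Z^3]$. Let $C_0,C_1,C_2$ be the spaces of finitely supported $\mathbb F_2$-valued functions on vertices, edges and plaquettes. They are finitely generated free $\mathcal R$-modules. Since $G$ is connected and the plaquettes span the cycles, the sequence

$$C_2\xrightarrow{\partial}C_1\xrightarrow{\partial}C_0\to\mathbb F_2\to0$$

is exact. The ring $\mathcal R$ is Noetherian, so this sequence extends to a resolution $C_\bullet$ of $\mathbb F_2$ by finitely generated free modules. In particular, the module of relations is finitely generated. This proves (a).

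The cellular chain complex $C'_\bullet$ of $\mathbb R^3$ with its cubical structure is another such resolution. Any two free resolutions are chain homotopy equivalent [2, Chapter I, §7]. So there are $\mathcal R$-linear chain maps $f:C_\bullet\to C'_\bullet$ and $g:C'_\bullet\to C_\bullet$, and an $\mathcal R$-linear homotopy $k$, with

$$1=gf+\partial k+k\partial.$$

In the degrees that we use, these maps and their transposes are finite matrices of Laurent polynomials. They therefore move supports by a bounded distance. Also, $z$ is a quasi-isometry, so balls in $G$ are comparable to boxes in $\mathbb Z^3$.

Let $Y$ be a cycle in $B(x,r)$. Then $fY$ is a cubical 1-cycle in a box of side $O(r)$, and hence $fY=\partial\Sigma$ for a 2-chain $\Sigma$ in that box. It follows that $Y=\partial(g\Sigma+kY)$. This proves (b).

Let $\gamma$ be as in (c), regarded as a 2-cochain. It vanishes on relations, so it is a cocycle. Then $g^*\gamma$ is a cubical 2-cocycle supported in a box of side $O(r)$. Equivalently, it is a 1-cycle of the dual cubic lattice, and it bounds a dual 2-chain in a slightly larger box. Hence $g^*\gamma=d\xi$ for a 1-cochain $\xi$ supported in that box. Transposing the homotopy identity gives

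$$\gamma=f^*g^*\gamma+dk^*\gamma=d(f^*\xi+k^*\gamma).$$

This proves (c). ∎

## References

[1] R. Alicki, M. Horodecki, P. Horodecki and R. Horodecki, On thermal stability of topological qubit in Kitaev's 4D model, *Open Syst. Inf. Dyn.* 17 (2010), 1–20.

[2] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[3] A. Burchard and M. Fortier, Random polarizations, *Adv. Math.* 234 (2013), 550–573.

[4] C. Castelnovo and C. Chamon, Topological order in a three-dimensional toric code at finite temperature, *Phys. Rev. B* 78 (2008), 155120.

[6] E. Dennis, A. Kitaev, A. Landahl and J. Preskill, Topological quantum memory, *J. Math. Phys.* 43 (2002), 4452–4505.

[7] T. Eschmann, P. A. Mishchenko, K. O'Brien, T. A. Bojesen, Y. Kato, M. Hermanns, Y. Motome and S. Trebst, Thermodynamic classification of three-dimensional Kitaev spin liquids, *Phys. Rev. B* 102 (2020), 075125.

[8] H. Föllmer, A covariance estimate for Gibbs measures, *J. Funct. Anal.* 46 (1982), 387–395.

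[9] E. Fradkin and S. H. Shenker, Phase diagrams of lattice gauge theories with Higgs fields, *Phys. Rev. D* 19 (1979), 3682–3697.

[10] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity. I, *Comm. Math. Phys.* 62 (1978), 1–34.

[11] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed., de Gruyter, 2011.

[12] L. Goller and M. Porta, Stability of the π-flux phase for $\mathbb Z_2$ lattice gauge theory coupled to fermionic matter, arXiv:2501.10065.

[13] A. Kitaev, Anyons in an exactly solved model and beyond, *Ann. Physics* 321 (2006), 2–111.

[14] E. H. Lieb, Flux phase of the half-filled band, *Phys. Rev. Lett.* 73 (1994), 2158–2161.

[15] E. H. Lieb and M. Loss, Fluxes, Laplacians, and Kasteleyn's theorem, *Duke Math. J.* 71 (1993), 337–363.

[16] N. Macris and B. Nachtergaele, On the flux phase conjecture at half-filling: an improved proof, *J. Stat. Phys.* 85 (1996), 745–761.

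[17] S. Mandal and N. Surendran, Exactly solvable Kitaev model in three dimensions, *Phys. Rev. B* 79 (2009), 024426.

[18] J. Nasu, T. Kaji, K. Matsuura, M. Udagawa and Y. Motome, Finite-temperature phase transition to a quantum spin liquid in a three-dimensional Kitaev model on a hyperhoneycomb lattice, *Phys. Rev. B* 89 (2014), 115125.

[19] J. Nasu, M. Udagawa and Y. Motome, Vaporization of Kitaev spin liquids, *Phys. Rev. Lett.* 113 (2014), 197205.

[20] K. O'Brien, M. Hermanns and S. Trebst, Classification of gapless $\mathbb Z_2$ spin liquids in three-dimensional Kitaev models, *Phys. Rev. B* 93 (2016), 085101.

[21] T. Rakovszky, S. Gopalakrishnan and C. von Keyserlingk, Dressed higher-form symmetries in mixed state quantum matter, arXiv:2611.19442.

[22] H. Watanabe, Gibbs-state phases beyond microscopic symmetry breaking: a phase invariant for the 3D toric code, arXiv:2607.00134.

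[23] F. J. Wegner, Duality in generalized Ising models and phase transitions without local order parameters, *J. Math. Phys.* 12 (1971), 2259–2272.

[24] S.-T. Zhou, M. Cheng, T. Rakovszky, C. von Keyserlingk and T. D. Ellison, Finite-temperature quantum topological order in three dimensions, arXiv:2503.02928.

[25] *Lieb's optimal flux problem at quarter filling on the square lattice*, arXiv:2612.30156.
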